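# Non-autonomous chaos in impulsive systems without contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study impulsive differential equations whose moments of impulses are generated by a chaotic map. Akhmet proved sensitivity, density of periodic solutions and the existence of a dense solution for quasilinear systems with a small Lipschitz constant. We obtain these three properties for every dissipative system with effective impulses, on a compact invariant set that contains a solution for each sequence of moments. For three classes of systems, one of which includes Akhmet's, the approximating periodic solutions belong to the set itself. In general this cannot be required. We construct a system in $\mathbb R^4$ that satisfies all of Akhmet's conditions except those of smallness, and in which every periodic solution is isolated.

## 1. Introduction and Preliminaries

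One way to produce chaos is to let a chaotic map control a differential equation. Akhmet [1] did this through the timing of impulses, and obtained the three ingredients of Devaney's definition [8]. The approach was later applied to Li–Yorke chaos [2], period doubling [11] and unpredictable solutions [4, 12]; see also the monograph [3]. In [1, 2, 4, 11, 12] the driven system contracts. Each input then has exactly one bounded response, which inherits the properties of the input.

Less is known without contraction. Fen [10] proved sensitivity for coupled Lorenz systems. Díaz and Matias [9] found a topologically mixing set in step skew products whose fibre shrinks to a point along some input. Činč, Darji and Vejnar [7] lifted chaos to certain extensions whose fibres are intervals or points.

Here we remove contraction, and quasilinearity with it. Our main result, Theorem 3.2, needs only dissipativity and the presence of jumps. Theorem 3.3 gives additional conclusions and contains the main theorems of [1] as a special case. Theorem 3.4 shows that these conclusions can fail without further hypotheses.

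Passing to a smallest invariant set that covers the driving system is a known device of topological dynamics; compare Akin and Glasner [5]. We apply it to the closure of the periodic solutions. For tridiagonal systems we adapt the sign-counting argument of Smillie [15] and Smith [16]. The counterexample is built in stages, in the manner of a Toeplitz sequence. A related negative result, for measurable random systems, is due to Ochs and Oseledets [13].

We first describe the moments of impulses.

- **(H1)** The set $\Lambda\subset[0,1]$ is compact and infinite. The map $h:\Lambda\to\Lambda$ is continuous, has dense periodic points, and is mixing: for nonempty open $O,O'\subset\Lambda$ we have $h^m(O)\cap O'\ne\emptyset$ for all large $m$.

This holds if $h$ is conjugate to the one-sided shift on two symbols, as in [1]. It also holds for $4t(1-t)$ on $[0,1]$.

Let $\Omega$ be the compact space of sequences $\kappa=(\kappa_i)_{i\in\mathbb Z}$ in $\Lambda$ with $\kappa_{i+1}=h(\kappa_i)$, and let $\sigma$ be the shift. Put
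$$\zeta_i=i+\kappa_i,\qquad \tau_i=\zeta_{i+1}-\zeta_i\in[0,2].$$
The initial moment is $t_0=\kappa_0$. We call $\kappa$ *transitive* if its $\omega$-limit set is $\Omega$.

**Lemma 1.1.** *Assume (H1), and let $V\subset\Omega$ and $O\subset\Lambda$ be nonempty and open.*

(a) *$V$ contains a periodic sequence.*

(b) *For every large $m$ there is $\kappa\in V$ with $\kappa_m\in O$.*

(c) *$V$ contains a sequence with $0<\kappa_0<1$.*

(d) *The transitive sequences form a residual set. They include every $\kappa$ for which the $\omega$-limit set of $\kappa_0$ under $h$ is $\Lambda$.*

**Proof.** The map $h$ is onto, since its image is compact and dense. Every nonempty open subset of $\Omega$ contains a set $\{\kappa:\kappa_{-l}\in O'\}$ with $O'$ nonempty and open. This gives (a), (b) and the second part of (d). The first part of (d) follows from (b) and Baire's theorem. If (c) failed, then for each $m\ge0$ the coordinate $\kappa_m$ would take at most two values on $V$. This contradicts (b), applied to three disjoint open sets. ∎

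We consider the system in $\mathbb R^n$
$$z'=F(z),\quad t\ne\zeta_i,\qquad z(\zeta_i+)=J(z(\zeta_i)).\tag{1}$$
Solutions are left continuous. If $\zeta_i=\zeta_{i+1}$, the two impulses are applied in succession.

- **(H2)** $F$ is locally Lipschitz, $J$ is continuous, and $z'=F(z)$ generates a semiflow $\Phi_t$, $t\ge0$.

Let $x_i$ be the state on which the $i$-th impulse acts. Then
$$x_{i+1}=\Phi_{\tau_i}(J(x_i)),\tag{2}$$
and $z(t)=\Phi_{t-\zeta_i}(J(x_i))$ for $\zeta_i<t\le\zeta_{i+1}$. Our remaining conditions are dissipativity and effectiveness of the impulses.

- **(H3)** There is $R>0$ with the following property. For each $H>0$ there is $N$ such that $|x_0|\le H$ implies $|x_i|\le R$ for all $i\ge N$ and all $\kappa$.
- **(H4)** For at least one $\kappa$, every bounded solution $(x_i)_{i\in\mathbb Z}$ of (2) has $J(x_i)\ne x_i$ for some $i$.

The system of [1] is the case
$$F(z)=Az+f(z),\qquad J(z)=(\mathcal I+B)z+W(z).\tag{3}$$
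Its conditions are as follows.

- **(C1)** $\mathcal I+B$ is invertible.
- **(C2)** $f$ and $W$ are Lipschitz with constant $L$.
- **(C3)** $J$ has no fixed point.
- **(C4)** $f$ and $W$ are bounded.
- **(C5)** $A$ and $B$ commute, and the eigenvalues of $A+\ln(\mathcal I+B)$ have negative real parts.

Three more conditions, (C6)–(C8), require $L$ to be small.

**Lemma 1.2.** *Assume (H1).*

(a) *Conditions (C1), (C2), (C4) and (C5) imply (H2) and (H3).*

(b) *Let $F$ be locally Lipschitz and $J$ continuous. Suppose that for some point $x^\circ$ and constants $\alpha,\beta,\gamma>0$, $0<q<e^{\alpha}$,*
$$\langle F(x),x-x^\circ\rangle\le-\alpha|x-x^\circ|^2+\beta,\qquad |J(x)-x^\circ|\le q|x-x^\circ|+\gamma$$
*for all $x$. Then (H2) and (H3) hold.*

(c) *Assume (H2). If $J$ has at most finitely many fixed points, none of them a zero of $F$, then (H4) holds. In particular, (C3) implies (H4).*

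**Proof.** (a) Condition (H2) is clear. We have $x_{i+1}=e^{A\tau_i}(\mathcal I+B)x_i+r_i$ with uniformly bounded $r_i$. A product of $m$ consecutive matrices of this form equals $e^{A(\kappa_{i+m}-\kappa_i)}\big(e^A(\mathcal I+B)\big)^m$. By (C5) it decays exponentially in $m$, uniformly in $\kappa$. This gives (H3).

(b) The first inequality gives forward existence, and
$$|x_{i+1}-x^\circ|\le qe^{-\alpha\tau_i}|x_i-x^\circ|+\gamma+\sqrt{\beta/\alpha}.$$
A product of $m$ consecutive factors $qe^{-\alpha\tau_i}$ is at most $e^\alpha(qe^{-\alpha})^m$, and (H3) follows.

(c) The function $1+h(t)-t$ takes infinitely many values. Otherwise it is locally constant, so $h$ preserves all sufficiently small distances, contrary to mixing.

If (H4) fails, each of these values $\tau$ satisfies $\Phi_\tau(x)=x'$ for some fixed points $x,x'$ of $J$. One pair $x,x'$ serves infinitely many $\tau\in[0,2]$. Hence $\Phi_s(x')=x'$ for arbitrarily small $s>0$. Thus $F(x')=0$, a contradiction. ∎

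Section 2 describes the bounded solutions. Section 3 contains the theorems on chaos, the counterexample and the applications.

## 2. The solutions bounded on $\mathbb R$ and their cores

Assume (H1)–(H3). A *motion* is a pair $\xi=(\kappa,x)$, where $\kappa\in\Omega$ and $x=(x_i)_{i\in\mathbb Z}$ is a bounded solution of (2). We say that $\xi$ lies *over* $\kappa$, and write $z_\xi$ for the corresponding solution of (1).

By (H3), every motion has $|x_i|\le R$ for all $i$. So the set $\mathcal B$ of motions is compact in the product topology. There is also a constant $C>0$ such that $|z_\xi'|\le C$ between impulses for all $\xi$.

Let $\pi(\kappa,x)=\kappa$, and let $T$ shift both sequences. Then $T$ is a homeomorphism of $\mathcal B$, $\pi T=\sigma\pi$, and $z_{T\xi}(t)=z_\xi(t+1)$.

Fix a bounded interval and $\epsilon>0$. If two motions are sufficiently close, their moments of impulses in the interval differ by less than $\epsilon$. Their solutions also differ by less than $\epsilon$, except between corresponding moments. Thus convergence in $\mathcal B$ implies the $\epsilon$-equivalence of [1] on any prescribed bounded interval.

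The *limit set* of a forward solution $(x_i)_{i\ge0}$ over $\kappa$ consists of the coordinatewise limits of $(\sigma^m\kappa,(x_{m+i})_i)$ along sequences $m\to\infty$. By (H3) it is a nonempty compact invariant subset of $\mathcal B$. Its projection is the $\omega$-limit set of $\kappa$.

**Lemma 2.1.** *Over each $\kappa$ of period $p$ there is a motion with $T^p\xi=\xi$.*

**Proof.** We use Browder's theorem [6] in the following form. Let $P:\mathbb R^n\to\mathbb R^n$ be continuous, and let $S_0$ be a closed ball inside an open ball $S_1$. If for some $m\ge1$ we have $P^j(S_0)\subset S_1$ for $0\le j\le m$ and $P^m(S_1)\subset S_0$, then $P$ has a fixed point.

Let $P$ be the map $x_0\mapsto x_p$, and let $S_0=\{|x|\le R\}$. By (H3), all forward images of $S_0$ lie in one open ball $S_1$. Again by (H3), $P^m(S_1)\subset S_0$ for large $m$. A fixed point of $P$ gives the required motion. ∎

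**Definition 2.1.** A compact set $K\subset\mathcal B$ is *complete* if $T(K)=K$ and $\pi(K)=\Omega$. A *core* is a complete set with no proper complete subset.

**Lemma 2.2.** *Every complete set contains a core. Each core $M$ has the following properties.*

(a) *If $\xi\in M$ lies over a transitive sequence, its $\omega$-limit set is $M$.*

(b) *If $U\subset M$ is nonempty and relatively open, then $\pi(U)$ has nonempty interior.*

(c) *If the sequences over which $M$ has a periodic motion are dense in $\Omega$, then the periodic motions of $M$ are dense in $M$.*

**Proof.** The intersection of a chain of complete sets is complete, because its fibres are intersections of nested nonempty compact sets. Zorn's lemma gives a core.

In (a), the $\omega$-limit set of $\xi$ is a complete subset of $M$. In (c), so is the closure of the periodic motions of $M$. Both therefore equal $M$.

For (b), choose a nonempty relatively open $U'$ with $\overline{U'}\subset U$. By (a), the closed sets $\sigma^{-m}\pi(\overline{U'})$, $m\ge0$, cover all transitive sequences. By Lemma 1.1(d) and Baire's theorem, one of them has nonempty interior. Since $\sigma$ is a homeomorphism, so does $\pi(\overline{U'})$. ∎

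## 3. The chaos

### 3.1. Existence of a chaotic set

**Definition 3.1.** System (1) is *sensitive* on $M\subset\mathcal B$ if there are $\epsilon_0,\epsilon_1>0$ with the following property. For each $\xi\in M$, each neighbourhood $U$ of $\xi$ in $M$ and each $t_*$, there are $\xi'\in U$ and an interval $Q\subset[t_*,\infty)$ of length $\epsilon_1$ such that
$$|z_\xi(t)-z_{\xi'}(t)|\ge\epsilon_0,\qquad t\in Q,$$
and $Q$ contains no moment of impulse of $\xi$ or $\xi'$.

**Definition 3.2.** A complete set $M$ is *chaotic* if

1. system (1) is sensitive on $M$;
2. every motion in $M$ is a limit of periodic motions of (1);
3. some motion in $M$ has a forward orbit dense in $M$.

It is *Devaney chaotic* if, in addition, the periodic motions in item 2 can be chosen in $M$.

For $M=\mathcal B$ the two notions coincide, and they imply the properties required in [1, Definitions 3.1–3.4].

**Theorem 3.1.** *Under (H1)–(H4), system (1) is sensitive on every core.*

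**Proof.** Let $M$ be a core. By (H4), completeness and invariance, the relatively open set $\{\xi\in M:J(x_0)\ne x_0\}$ is nonempty. By Lemmas 2.2(b) and 1.1(c), it contains a motion with $a:=\kappa_0\in(0,1)$. Fix $\eta>0$ smaller than $|J(x_0)-x_0|$ for this motion.

Choose $b\in\Lambda\setminus\{a\}$ and $\rho>0$ with $4\rho<\min\{a,1-a,|a-b|\}$. Put
$$\epsilon_0=\frac{\eta}{8},\qquad \epsilon_1=\min\Big\{\rho,\frac{\eta}{32C}\Big\}.$$

Let $\xi$, $U$ and $t_*$ be given. By Lemma 2.2(a), some $\xi^1=(\kappa^1,x^1)\in U$ satisfies
$$|\kappa^1_m-a|<\rho,\qquad |J(x^1_m)-x^1_m|>\eta$$
for infinitely many $m>0$. By Lemmas 2.2(b) and 1.1(b), for every large $m$ there is $\xi^2=(\kappa^2,x^2)\in U$ with $|\kappa_m^2-b|<\rho$. Fix $m>t_*$ for which both statements hold, and put $\theta=m+\kappa^1_m$.

A motion has at most one moment of impulse in $(m,m+1)$. The interval $(\theta-2\rho,\theta+2\rho)$ lies in $(m,m+1)$ and contains no moment of $\xi^2$. Hence $z_{\xi^1}-z_{\xi^2}$ jumps by more than $\eta$ at $\theta$, and one of its one-sided limits has norm greater than $\eta/2$. On the adjacent open interval of length $2\epsilon_1$ on that side,
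$$|z_{\xi^1}-z_{\xi^2}|>\frac\eta2-4C\epsilon_1\ge\frac{3\eta}8 .$$

This interval contains an open interval $Q$ of length $\epsilon_1$ that is also free of moments of $\xi$. At the midpoint of $Q$, one of $z_{\xi^1},z_{\xi^2}$ differs from $z_\xi$ by more than $3\eta/16$. Throughout $Q$ that difference is at least $3\eta/16-2C\epsilon_1\ge\epsilon_0$. ∎

**Theorem 3.2.** *Under (H1)–(H4), system (1) has a chaotic set $M$. Every motion of $M$ over a transitive sequence has a dense forward orbit in $M$, and the topological entropy of $T$ on $M$ is at least that of $h$.*

*In particular, system (3) has a chaotic set under (C1)–(C5) alone, whatever the value of $L$.*

**Proof.** Let $K$ be the closure of the set of periodic motions. It is compact and invariant. By Lemmas 2.1 and 1.1(a), the compact set $\pi(K)$ is dense in $\Omega$. So $K$ is complete.

Let $M$ be a core in $K$. Item 2 of Definition 3.2 holds because $M\subset K$. Item 1 is Theorem 3.1, and item 3 is Lemma 2.2(a).

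The map $h$ is a factor of $T|_M$ through $\xi\mapsto\kappa_0$, which gives the entropy bound. The last assertion follows from Lemma 1.2. ∎

### 3.2. Devaney chaos and the initial value problem

We write $z^1,\dots,z^n$ for the components of $z$.

**Theorem 3.3.** *Assume (H1)–(H4) and one of the following conditions.*

(a) *There is only one motion over each $\kappa$.*

(b) *The map $h$ is conjugate to the one-sided shift on two symbols, and $F,J\in C^1$. The map $\Phi_1\circ J$ has a fixed point that attracts every point of $\mathbb R^n$, and its derivative there has spectral radius less than one.*

(c) *$F\in C^1$, and $\partial F^k/\partial z^l$ vanishes for $|k-l|>1$ and is positive for $|k-l|=1$. Moreover, $J(z)=(J^1(z^1),\dots,J^n(z^n))$, where the functions $J^k$ are all strictly increasing or all strictly decreasing.*

*Then every core is Devaney chaotic. In cases (a) and (b) the core is unique. In case (a) it is $\mathcal B$, and $\pi$ conjugates $T$ to $\sigma$.*

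Condition (b) asks for stability only when the impulses are equidistant. Condition (c) asks for no stability beyond (H3), and for $n=1$ it puts no sign restriction on $F'$.

**Proof.** By Theorem 3.1 and Lemma 2.2, it suffices to find periodic motions in a given core over a dense set of sequences.

(a) The map $\pi:\mathcal B\to\Omega$ is a continuous bijection of compact spaces, hence a conjugacy. All assertions follow.

(b) Put $P_\tau=\Phi_\tau\circ J$, and let $x^*$ be the fixed point of $P_1$. In a suitable norm there are a closed ball $D$ about $x^*$ and numbers $q\in(0,1)$, $\delta>0$ with the following property. For $|\tau-1|\le\delta$, the map $P_\tau$ sends $D$ into its interior with Lipschitz constant $q$.

By compactness, some power $P_1^N$ sends $\{|x|\le R\}$ into the interior of $D$. After decreasing $\delta$, the same is true of every composition of $N$ maps $P_\tau$ with $|\tau-1|\le\delta$. Let $L_0\ge1$ be a common Lipschitz constant of the maps $P_\tau$, $0\le\tau\le2$, on $\{|x|\le R\}$.

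Code $\kappa$ by $s\in\{0,1\}^{\mathbb Z}$. The function $1+h(t)-t$ equals $1$ at the fixed points of $h$. So there is $r$ such that $s_i=\dots=s_{i+r}=0$ implies $|\tau_i-1|\le\delta$.

Let $s$ repeat a word $w$ followed by $k$ zeros. Over one period, the distance between two motions over $s$ is multiplied by at most
$$L_0^{|w|+r+N}q^{k-r-N}.$$
For large $k$ this factor is less than one. Since motions are bounded on $\mathbb Z$, there is then only one motion over $s$, and it is periodic.

These sequences and their shifts are dense in $\Omega$. Every complete set contains the motions over them. The closure of these motions is complete, so it is the only core.

(c) For a nonzero vector $v$, let $s^-(v)$ be its number of sign changes after the zero components are deleted. Let $s^+(v)$ be the largest number of sign changes obtainable by assigning signs to the zero components. Then $s^-\le s^+$, and the inequality is strict if $v^1=0$.

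We use a theorem of Schwarz [14]. If $\mathcal A(t)$ is continuous and tridiagonal, with positive entries next to the diagonal, then each nonzero solution of $v'=\mathcal A(t)v$ satisfies
$$s^+(v(t))\le s^-(v(t')),\qquad t'<t.\tag{4}$$

Let $M$ be a core and let $\kappa$ have period $p$. The compact set $M\cap\pi^{-1}(\kappa)$ is invariant under $T^{2p}$, so it contains a point $\xi$ that is recurrent for $T^{2p}$. Put $z=z_\xi$ and $v(t)=z(t+2p)-z(t)$.

Between impulses, $v$ solves a system of the above type, with
$$\mathcal A(t)=\int_0^1DF(z(t)+rv(t))\,dr.$$
An impulse either preserves the signs of all components of $v$ or reverses them all. Hence it changes neither $s^-$ nor $s^+$, and $v$ is either identically zero or never zero.

Suppose that $v$ is never zero. By (4), $s^-(v(t))$ is non-increasing and thus eventually constant. By (4) again, $s^+(v(t))=s^-(v(t))$ for large $t$. Therefore $v^1(t)\ne0$ for large $t$.

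The sign of $v^1$ then changes either at every impulse or at none. An interval $[t,t+2p)$ contains an even number of impulses, counted with multiplicity. So, for fixed $t$, the sequence $z^1(t+2pm)$ is eventually strictly monotone in $m$. This contradicts recurrence. Hence $v\equiv0$, and $\xi$ is periodic. ∎

The conclusions extend to solutions with arbitrary initial values.

**Corollary 3.1.** *Let the hypotheses of Theorem 3.3 hold. If the $\omega$-limit set of $t_0$ under $h$ is $\Lambda$, then the limit set of every solution starting at $t_0$ contains a Devaney chaotic set.*

*In case (a), every solution tends to the bounded solution with the same moments of impulses, uniformly in $\kappa$ and in bounded initial values.*

**Proof.** By Lemma 1.1(d) the limit set is complete, so it contains a core.

Suppose that the second assertion fails. Then there are solutions of (2) with $|x_0|\le H$ that differ from the corresponding motions by a fixed amount at indices $i_k\to\infty$. Shift by $i_k$ and pass to a subsequence, using (H3). The limits are two different motions over the same sequence, contrary to (a). ∎

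**Remark 3.1.** For system (3), condition (C6) gives uniqueness of the bounded solution [1, Theorem 2.1]. So Theorem 3.3(a) yields [1, Theorem 3.4] without (C7) and (C8). Our intervals of separation and approximation can be placed arbitrarily late. By Corollary 3.1, the three properties therefore pass to all solutions in the sense of [1, Definitions 3.5–3.8]. This is [1, Theorem 3.5].

### 3.3. A system whose periodic solutions are isolated

We now show that "chaotic" cannot be replaced by "Devaney chaotic" in Theorem 3.2. From here on, $D$ denotes the closed unit disc in $\mathbb C$.

**Lemma 3.1.** *Let $X$ be a closed shift-invariant set of two-sided sequences over a finite alphabet, with infinitely many periodic orbits. Let $\varrho$ be any metric compatible with its topology. There is a Lipschitz map $G:X\times D\to D$, non-expanding in its second variable, for which the equation*
$$u_{i+1}=G(\sigma^id,u_i),\qquad i\in\mathbb Z,\tag{5}$$
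*has the following properties.*

(a) *For each periodic $d\in X$ there is exactly one periodic solution. Denote its value $u_0$ by $\phi(d)$.*

(b) *Each periodic orbit contains a point $a$ such that $(a,\phi(a))$ is isolated in the graph of $\phi$.*

**Proof.** *Step 1: cells.* List the periodic orbits as $O_1,O_2,\dots$, with periods $p_1,p_2,\dots$. Put $m_0=0$, $m_k=m_{k-1}+2p_k$ and
$$[a]_k=\{d\in X:d_j=a_j\text{ for }|j|\le m_k\}.$$
Starting from $U_0=\emptyset$, define
$$\Gamma_k=O_k\setminus U_{k-1},\qquad U_k=U_{k-1}\cup\bigcup_{a\in\Gamma_k}[a]_k .$$
The sets $[a]_k$ with $a\in\Gamma_k$ are the *cells of stage $k$*. They are open and closed.

Let $a\in O_k$, $d\in[a]_k$ and $|l|\le p_k$. Then $\sigma^ld$ and $\sigma^la$ agree for $|j|\le m_{k-1}+p_k$. This has two consequences.

- The points $\sigma^ld$ and $\sigma^la$ lie in the same cell of a stage less than $k$, or both lie outside $U_{k-1}$.
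- If $\sigma^ld\in[b]_k$ with $b\in O_k$, then $b=\sigma^la$.

Taking $l=0$ shows that all cells are pairwise disjoint. We also obtain the following statement.

> **(R)** Let $a\in\Gamma_k$ and $d\in[a]_k$, with $d_j\ne a_j$ for some $j\le0$. Then there is $m\ge1$ such that $\sigma^{-m}a\in\Gamma_k$, $\sigma^{-m}d\notin U_k$, and $\sigma^{-l}d$, $\sigma^{-l}a$ lie in the same cell for each $0\le l<m$.

To see this, take the least $l\ge1$ with $\sigma^{-l}a\in\Gamma_k$; thus $l\le p_k$. At the intermediate times the two orbits share cells of earlier stages. The point $\sigma^{-l}d$ lies either outside $U_k$ or in $[\sigma^{-l}a]_k$. In the second case we repeat the argument. If it could be repeated forever, $d$ and $a$ would agree at all $j\le0$. This proves (R).

In particular, (R) applies to every periodic $d\in[a]_k$ other than $a$. So a periodic orbit other than $O_k$ that meets a cell of stage $k$ is not contained in $U_k$. By induction, the only periodic orbits contained in $U_k$ are $O_1,\dots,O_k$. Hence every $\Gamma_k$ is nonempty.

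*Step 2: the map.* Choose $\epsilon_k>0$ with $\epsilon_1\le1/4$ and $\epsilon_{k+1}\le\epsilon_k/8$, so small that $4\epsilon_k$ does not exceed the distance from any cell of stage $k$ to its complement. Fix $\lambda\in\mathbb C$ with $|\lambda|=1$ that is not a root of unity. Let $\Pi_r$ be the nearest-point projection onto $\{|u|\le r\}$.

Suppose that $G$ has been defined on $U_{k-1}\times D$. Define $\phi$ on $O_k$ by
$$\phi(\sigma a)=\begin{cases}\epsilon_k,&a\in\Gamma_k,\\ G(a,\phi(a)),&a\in O_k\setminus\Gamma_k.\end{cases}$$
This determines $\phi$ because $\Gamma_k\neq\emptyset$. For $a\in\Gamma_k$ and $d\in[a]_k$, put
$$G(d,u)=\Pi_{4\epsilon_k}(E_a(u)),\qquad E_a(u)=\epsilon_k+\lambda(u-\phi(a)).$$
Finally, put $G(d,u)=0$ if $d$ lies in no cell.

For each periodic $a$, the sequence $\phi(\sigma^ia)$ is a periodic solution of (5). The map $G$ is non-expanding in $u$, and
$$|G(d,u)|\le4\epsilon_{k+1}\le\epsilon_k/2\qquad\text{for }d\notin U_k.\tag{6}$$

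If $G(d,\cdot)\ne G(d',\cdot)$, let $k$ be the least stage of a cell containing one of $d,d'$. This cell does not contain the other point. Hence
$$|G(d,u)-G(d',u)|\le8\epsilon_k\le2\varrho(d,d').$$
So $G$ is Lipschitz.

*Step 3: periodic solutions.* Let $a\in\Gamma_k$, and let $d\in[a]_k$ be periodic with $d\ne a$. Take $m$ from (R), and write $u_i=\phi(\sigma^id)$ and $w_i=\phi(\sigma^ia)$. Then $w_{1-m}=\epsilon_k$, while $|u_{1-m}|\le\epsilon_k/2$ by (6). Therefore
$$\epsilon_k/2\le|u_{1-m}-w_{1-m}|\le3\epsilon_k/2.\tag{7}$$

From time $1-m$ to time $0$, the same non-expanding maps act on $u$ and $w$. Thus $|u_0-\phi(a)|\le3\epsilon_k/2$, and $|E_a(u_0)|\le5\epsilon_k/2<4\epsilon_k$. So the projection does not move $E_a(\phi(d))$. This is also true for $d=a$, since $E_a(\phi(a))=\epsilon_k$. As $k$, $a$ and $d$ were arbitrary, no projection ever moves a point along any of the solutions $\phi(\sigma^id)$.

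Return to $u$ and $w$. Each step from time $1-m$ to time $0$ now multiplies their difference by $\lambda$. By (7),
$$|\phi(d)-\phi(a)|\ge\epsilon_k/2 .$$
This proves (b).

For (a), let $(v_i)$ be any periodic solution over a point $a\in O_k$. The distance $|v_i-\phi(\sigma^ia)|$ is periodic and non-increasing, hence constant. Projection onto a closed disc strictly decreases the distance from an exterior point to any point of the disc. So no projection moves a point along $(v_i)$ either.

Every point of $O_k$ lies in a cell, so the difference $v_i-\phi(\sigma^ia)$ is multiplied by $\lambda$ at each step. It is periodic and $\lambda$ is not a root of unity, so it is zero. ∎

**Theorem 3.4.** *Let*
$$\Lambda=\Big\{\sum_{j\ge0}s_j4^{-j-1}:s_j\in\{0,1\}\Big\},\qquad h(t)=4t \bmod 1,$$
*so that $h$ is conjugate to the shift. There is a system (3) in $\mathbb R^4$ that satisfies (C1)–(C5) and in which every periodic motion is isolated among the periodic motions.*

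*Consequently, no infinite compact invariant set of its motions has both a dense orbit and a dense subset of periodic motions. In particular, the system has no Devaney chaotic set.*

**Proof.** We let two coordinates record the intervals between impulses, and let the other two follow (5).

Write $\kappa_i=\sum_{j\ge0}s_{i+j}4^{-j-1}$ with $s\in\{0,1\}^{\mathbb Z}$, and put $d_i=s_{i+1}-s_i$. Then
$$\tau_i=1+\sum_{j\ge0}d_{i+j}4^{-j-1}\in[2/3,4/3].$$
Let $X$ be the set of these sequences $d$. The map $\kappa\mapsto d$ is continuous, commutes with the shift, and is at most two-to-one. Define
$$Y(d)=\Big(e^{-\tau_{-1}},\ \sum_{j\ge1}d_{-1-j}4^{-j}\Big)\in\mathbb R^2 .$$
Expansions in base $4$ with digits $-1,0,1$ are unique, since $2\sum_{j\ge1}4^{-j}<1$. Hence the continuous map $Y$ is injective. Take $G$ from Lemma 3.1 for the metric $\varrho(d,d')=|Y(d)-Y(d')|$.

Put $c=e^{-2/3}$ and $\Delta=[0,c]\times[-1/3,1/3]\times D\subset\mathbb R^4$. The values of $e^{-\tau_{-1}}$ for $d_{-1}=-1,0,1$ form three disjoint compact sets. So there is a Lipschitz function $\chi:[0,c]\to[-1,1]$ with $\chi(e^{-\tau_{-1}})=d_{-1}$.

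Extend $(Y(d),u)\mapsto G(d,u)$ to a Lipschitz map $\tilde G:\Delta\to D$, by extending its real components and then projecting onto $D$. For $(y_1,y_2,u)\in\Delta$, put
$$J_0(y_1,y_2,u)=\Big(1,\ \frac{y_2+\chi(y_1)}4,\ \tilde G(y_1,y_2,u)\Big).$$
Let $\Pi$ be the nearest-point projection onto $\Delta$, and set
$$A=\operatorname{diag}(-1,0,0,0),\qquad B=\operatorname{diag}(0,-\tfrac12,-\tfrac12,-\tfrac12),$$
$$f=0,\qquad W(z)=J_0(\Pi z)-(\mathcal I+B)\Pi z .$$
Conditions (C1), (C2), (C4) and (C5) are immediate. The first component of $Bz+W(z)$ is at least $1-c>0$, which gives (C3).

Equation (2) becomes
$$x_{i+1}=e^{A\tau_i}J_0(\Pi x_i)+e^{A\tau_i}(\mathcal I+B)(x_i-\Pi x_i).$$
The first term lies in $\Delta$, and the second has norm at most $c\operatorname{dist}(x_i,\Delta)$. Since $c<1$, every motion has $x_i\in\Delta$ for all $i$.

The first coordinate of $x_i$ is then $e^{-\tau_{i-1}}$. The second follows the recursion $y\mapsto(y+d_{i-1})/4$, which has only one bounded solution. Hence
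$$x_i=(Y(\sigma^id),u_i),$$
where $(u_i)$ solves (5). For a periodic motion, Lemma 3.1(a) gives $u_i=\phi(\sigma^id)$.

Let $\xi$ be a periodic motion. Since $T$ is a homeomorphism, we may shift $\xi$ so that its sequence $d$ is a point $a$ as in Lemma 3.1(b). All periodic motions close enough to $\xi$ then have the same sequence $a$. There are at most two such motions, so $\xi$ is isolated among the periodic motions.

Finally, let $K$ be a nonempty compact invariant set in which its periodic motions are dense. Each of them is then an isolated point of $K$. A dense orbit must pass through such a point, so $K$ is a single periodic orbit. ∎

**Remark 3.2.** This system only narrowly violates condition (a) of Theorem 3.3. Suppose that $d$ is not eventually periodic in the past. By (R) and induction on $k$, for each $k$ there are arbitrarily early times $i$ with $\sigma^id\notin U_k$. By (6) and non-expansion, any two solutions of (5) differ by at most $\epsilon_k$ after such a time. They therefore coincide. Thus uniqueness of the bounded solution for all these sequences does not imply Devaney chaos.

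### 3.4. Examples

**Example 3.1.** The example of [1] is
$$F(z)=\big(\tfrac25z^2+l\sin^2(z^2),\ \tfrac25z^1+l\sin^2(z^1)\big),\qquad J(z)=\big(-\tfrac13z^1,\ -\tfrac13z^2+w(z^2)\big).$$
Here the superscripts of $z$ denote components, and $w(s)=1+\min\{s^2,l^2\}$ with $l>0$. The generator is $h(t)=\mu t(1-t)$, $\mu\ge4$, restricted to the points whose orbits stay in $[0,1]$.

The map $J$ has exactly one fixed point, $(0,\frac34(1+l^2))$. So (C3) actually fails for this example. However, $F^1>0$ at that point. Lemma 1.2(a) and (c) give (H2)–(H4), and Theorem 3.2 applies for **every** $l>0$ and $\mu\ge4$.

A composition of $m$ steps of (2) has Lipschitz constant at most $e^{(2/5+l)(m+1)}(1/3+2l)^m$. For $l\le1/10$ this tends to zero, because $\frac8{15}e^{1/2}<1$. Theorem 3.3(a) then shows that the whole attractor $\mathcal B$ is Devaney chaotic. This includes the values $l=10^{-2}$, $\mu=4$, which are only simulated in [1].

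**Example 3.2.** Take the Lorenz field
$$F(x,y,z)=(a(y-x),\ rx-y-xz,\ xy-bz)$$
with arbitrary $a,r,b>0$, and let $J$ be translation by any nonzero vector. With $x^\circ=(0,0,a+r)$, the scalar product in Lemma 1.2(b) is at most
$$-ax^2-y^2-\tfrac b2(z-a-r)^2+\tfrac b2(a+r)^2 .$$
So that lemma applies with $q=1$. Since $J$ has no fixed point, Theorem 3.2 gives a chaotic set for every generator satisfying (H1).

**Example 3.3.** Consider the chain
$$F^k(z)=z^{k-1}-2z^k+z^{k+1}+\nu\big(z^k-(z^k)^3\big),\qquad 1\le k\le n,$$
with $z^0=z^{n+1}=0$, and let $J$ be translation by any nonzero vector. Since $\langle F(z),z\rangle\le\nu(|z|^2-|z|^4/n)$, Lemma 1.2(b) applies. By Theorem 3.3(c), every core is Devaney chaotic, for all $n\ge1$ and all $\nu>0$.

## 4. Conclusion

Dissipativity and effective impulses suffice for sensitivity, approximation by periodic solutions and the existence of a dense solution. These properties hold on a set that covers every sequence of moments. Contraction gives more: the set is then the whole attractor, and it contains the approximating periodic solutions. Theorem 3.4 shows that both of these further conclusions can fail under (C1)–(C5).

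The counterexample is Lipschitz and four-dimensional. We do not know whether there is one of class $C^1$, or one in a lower dimension.
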